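\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\dtr}{d_{\mathrm{otr}}}

\title{\textbf{A Necessary and Sufficient Condition for Identifying a Restricted
Latent Class Hidden Markov Model with Covariates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the restricted latent class hidden Markov model of Wayman, Culpepper,
Douglas, and Bowers, in which \(K\) attributes with \(L\) ordered levels evolve
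by a multivariate probit regression. Their identifiability theorem requires
three blocks of items of rank \(L^K\). We prove that if one covariate is
continuous and there are enough respondents, the model is generically
identifiable if and only if every attribute affects at least one item. Two time
points and a single binary item can thus identify the model for any \(K\) and
\(L\). The exceptional parameter set is explicit and does not involve the item
parameters. For arbitrary covariates, we show that this criterion fails, and
that one active main effect per attribute level suffices when there are
\(2K\lceil\log_2L\rceil+2\) time points. This number is optimal up to a constant
factor. We also give conditions for strict identifiability that allow
interaction effects.
\end{abstract}

\section{Introduction}

Restricted latent class models (RLCMs) explain the responses to a questionnaire
through a vector of discrete attributes. Their parameters can be interpreted only
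if the distribution of the responses determines them. The usual way to ensure
this is to measure each attribute several times. Conditions of this kind were
given by \citet{xu2017} for binary attributes, by \citet{he2023} for polytomous
attributes, and by \citet{ouyang2022} for models with covariates. Recent results
have the same form. \citet{huang2026} use at least three items for each
attribute. The generic condition of \citet{zhang2026} requires at least
\(2K\lceil\log_2L\rceil+1\) items for \(K\) attributes with \(L\) levels.

In longitudinal studies, the attributes are often modeled as a hidden Markov
chain. Identifiability of diagnostic models of this type was studied by
\citet{liu2023} and \citet{liu2025}. \citet{ma2026} treat a two-occasion model
with covariates, assuming three items per attribute at each occasion. The closest
work to ours is that of \citet{wayman2026}, who introduced a model with polytomous
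responses, polytomous attributes, and a multivariate probit transition law that
depends on covariates. Their Theorem~1 assumes three blocks of items of rank
\(L^K\), invertible transition matrices, and two items carrying all the main
effects of each attribute. For strict identifiability, it also excludes
interaction effects.

For general hidden Markov models, three time points suffice if the emissions and
transition matrices have full rank \citep{allman2009,bonhomme2016,gassiat2016}.
With more time points, a homogeneous model needs only distinct emission
distributions in place of linearly independent ones \citep{alexandrovich2016}.
For generic unrestricted parameters, logarithmically many time points are enough
\citep{sharan2017}. These results rest on the uniqueness of three-way
decompositions, and they require different latent states to have different
response distributions. Covariates are another source of information:
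\citet{deb2022} showed that probit or logit mixing weights can identify a
two-component mixture that is otherwise not identifiable.

This paper determines how much measurement the model of \citet{wayman2026} needs.
With one continuous covariate, it needs only that the \(Q\)-matrix have no zero
column. Many latent states may then share one response distribution, so
three-way decompositions do not apply. We instead write the expected total score,
as a function of the covariate, in terms of iterated integrals of normal
densities. The linear independence of these integrals lets us isolate the
contribution of each latent threshold, although only one covariate varies. A
second theorem covers designs that have only dummy variables, or only an
intercept.

Section~2 recalls the model. Section~3 states the results, compares them with the
earlier theorem, and shows in what respects they are sharp. Section~4 is a
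discussion. The proofs are in Supplementary Materials A and B.

\section{Methodology}

Write \([n]=\{1,\ldots,n\}\). There are \(N\) independent respondents, \(T\) time
points, and \(J\geq1\) items. Item \(j\) takes values in \(\{0,\ldots,M_j-1\}\),
where \(M_j\geq2\). At time \(t\), respondent \(n\) has responses \(Y_n^t\), a row
vector \(X_n^t\) of \(D\) covariates, and a latent state \(\alpha_n^t\) in
\(A=\{0,\ldots,L-1\}^K\), where \(L\geq2\). The first covariate is an intercept.
We put \(S=L^K\), and we let \(X^t\) be the \(N\times D\) matrix with rows
\(X_n^t\).

\subsection{Measurement Model}

Order \(A\) coordinatewise. The design vector \(d(v)\) lists the indicators
\(I(v\geq u)\) for those \(u\in A\) whose number of nonzero coordinates is at most
a chosen order. These indicators are linearly independent functions of \(v\). The
index \(u=0\) gives the intercept, an index with one nonzero coordinate gives a
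main effect, and the others give interactions. Put \(\mu_j(v)=d(v)\beta_j\). Given
the latent states, the responses are independent, and
\begin{equation}\label{eq:meas}
G_{jm}(v):=P(Y_{nj}^t\geq m\mid\alpha_n^t=v)=\Phi(\mu_j(v)-\kappa_{jm}),
\qquad m\in[M_j-1],
\end{equation}
where \(0=\kappa_{j1}<\cdots<\kappa_{j,M_j-1}\). The functions \(G_{jm}\)
determine \(\theta_m=(\beta,\kappa)\in\Theta_m\).

The emissions matrix is \(B=(P(Y_n^t=y\mid\alpha_n^t=v))_{y,v}\), with one row for
each response pattern. The \(J\times K\) matrix \(Q\) has \(Q_{jk}=1\) if
\(\mu_j\) depends on attribute \(k\), and \(Q_{jk}=0\) otherwise. A pattern
\(\delta\) specifies which non-intercept entries of \(\beta\) are active. The
inactive entries are zero, and the intercepts are free.

\subsection{Monotonicity Condition}

Every parameter value in \(\Theta_m\) satisfies \(\mu_j(u)\geq\mu_j(v)\) for all
\(j\) whenever \(u\geq v\).

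\subsection{Structural Model}

Let \(R\) be a positive definite correlation matrix. For each \(k\), let
\(-\infty=\gamma_{k0}<0=\gamma_{k1}<\cdots<\gamma_{kL}=\infty\). The cell of
\(v\in A\) is \(\prod_k(\gamma_{k,v_k},\gamma_{k,v_k+1}]\), and \(p_m(v)\) denotes
its probability under \(N_K(m,R)\). The latent states form a Markov chain with
\begin{equation}
P(\alpha_n^1=v)=p_{X_n^1\lambda}(v),\qquad
U_n^t(u,v):=P(\alpha_n^t=v\mid\alpha_n^{t-1}=u)=p_{X_n^t\lambda+\dtr(u)\xi}(v).
\end{equation}
Here \(\dtr\) is a design vector of order at least one. The structural parameter
\(\theta_s=(\gamma,\lambda,\xi,R)\) ranges over a convex open set \(\Theta_s\),
and \(\Theta=\Theta_m\times\Theta_s\).

We use two elementary facts. First, all the probabilities above are positive and
real analytic in the parameters. Second, one distribution \(p_m\) determines
\((m,\gamma,R)\) \citep[Supplementary Material E.2]{wayman2026}. Indeed,
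\(P(\alpha_k\geq l)=\Phi(m_k-\gamma_{kl})\) determines \(m\) and \(\gamma\), and
\(P(\alpha_i=\alpha_k=0)\) is strictly increasing in \(R_{ik}\).

\section{Model Identifiability}

\begin{definition}
Two parameter values are equivalent if they give the same distribution of the
responses at the given covariates. A value \(\theta\) is identifiable if every
equivalent \(\wt\theta\in\Theta\) is obtained from \(\theta\) by permuting the
\(K\) attributes. A pattern \(\delta\) is generically identifiable if almost every
\(\theta\) with that pattern is identifiable, with respect to Lebesgue measure on
the free coordinates.
\end{definition}

All conditions below are imposed on \(\theta\) alone. The competing value
\(\wt\theta\) may be any point of \(\Theta\) and may have any pattern. Our results
therefore also identify \(\delta\) and \(Q\).

\subsection{Designs with a Continuous Covariate}

Suppose \(D\geq2\), and let \(b=(b_1,\ldots,b_K)\) be the last row of \(\lambda\).
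For \(I\subset[K]\) and \(k\notin I\), define the conditional slope
\[
b_{k|I}=\frac{b_k-R_{kI}R_{II}^{-1}b_I'}{(1-R_{kI}R_{II}^{-1}R_{Ik})^{1/2}},
\qquad b_{k|\emptyset}=b_k .
\]
For a given respondent \(n\), write \(a^o=X_n^1\lambda\) for the initial mean, and
\(a^v=X_n^2\lambda+\dtr(v)\xi\) for the mean at the second time point after state
\(v\). Put \(\nu=\dim\Theta_s+\min(L^K,\dim\Theta_m)\).

\begin{theorem}\label{thm:main}
Let \(T\geq2\). Consider two conditions on the design:
\begin{enumerate}
\item[(X1)] the last covariate is \(X_{nD}^t=s_n+z_n^t\), where the \(z_n^t\) and
the other covariates are fixed and \((s_1,\ldots,s_N)\) is drawn from a
distribution with a Lebesgue density;
\item[(X2)] \(X^1\) has rank \(D\) after any \(2\nu\) or fewer of its rows are
deleted.
\end{enumerate}
Consider also two conditions on \(\theta_s\):
\begin{enumerate}
\item[(S1)] the numbers \(|b_{k|I}|\), for \(I\subset[K]\) and \(k\notin I\), are
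nonzero and distinct;
\item[(S2)] for each respondent and each \(k\), the numbers
\(a_k^w-\gamma_{kl}\), for \(w\in\{o\}\cup A\) and \(l\in[L-1]\), are distinct.
\end{enumerate}
Conditions (S1) and (S2) hold outside a null subset of \(\Theta_s\). Under (X1),
the following holds with probability one. If the design satisfies (X2), then for
every \(\theta_s\) satisfying (S1) and (S2), and for every \(\theta_m\),
\[
\theta\text{ is identifiable}\iff Q\text{ has no zero column}.
\]
\end{theorem}

\begin{corollary}
For these designs, a pattern \(\delta\) is generically identifiable if and only if
each attribute appears in at least one active main effect or interaction.
\end{corollary}

The proof is given in Supplementary Material A. Condition (X1) covers a baseline
covariate, such as age. By conditioning on the increments, it also covers a
time-varying covariate with a joint density. If \(D=2\), then (X2) holds almost
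surely once \(N\geq2\nu+2\).

If \(D=2\) and the covariate is constant over time, randomness is not needed.
Conditions (X1) and (X2) can then be replaced by the requirement that the
covariate take at least \(N_0\) distinct values, where \(N_0\) depends only on
\(K\) and \(L\) (Section A.3).

\subsection{Arbitrary Designs}

Without a continuous covariate, more information must come from the items or from
additional time points.

\begin{theorem}\label{thm:any}
Suppose that each \(X^t\) has rank \(D\), where \(D=1\) is allowed. Consider the
conditions
\begin{enumerate}
\item[(T1)] \(T\geq2\), and the items can be split into two sets, one whose
emissions matrix has rank \(S\) and one whose emissions matrix has distinct
columns;
\item[(T2)] \(T\geq3\) and \(\rank B=S\);
\item[(T3)] \(T\geq2(S-\rank B)+4\), and \(B\) has distinct columns;
\item[(O)] if \(\mu_j(u)\geq\mu_j(v)\) for all \(j\), then \(u\geq v\).
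\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[(a)] Every \(\theta\) that has invertible transition matrices and satisfies
(O) and one of (T1)--(T3) is identifiable.
\item[(b)] For \(\theta_s\) outside a null set that does not depend on
\(\theta_m\), each of (T1)--(T3) alone implies that \(\theta\) is identifiable.
\item[(c)] If \(T\geq2K\lceil\log_2L\rceil+2\), then every pattern in which each
main effect is active for at least one item is generically identifiable.
\end{enumerate}
\end{theorem}

The proof is given in Supplementary Material B. Condition (O) holds if each main
effect is nonzero for some item that depends on that attribute alone. The other
items may have arbitrary interactions. The decomposition step under (T1) and (T2)
is standard, and under (T3) it adapts \citet{alexandrovich2016}. That step leaves
an arbitrary permutation of the \(L^K\) states. The new parts of the proof reduce
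it to a permutation of the attributes and establish (c) within the probit family.

\subsection{Comparison with the Earlier Conditions}

Theorem~1 of \citet{wayman2026} has conditions (C1)--(C6), (D1), and (D2). Its
design condition (C6) concerns a matrix that has zero columns at \(t=1\). We read
it as requiring full column rank of each \(X^t\). The three-block condition (C3)
implies (T1). Theorem~\ref{thm:any}(b) therefore contains the earlier generic
conclusion, with no need to assume (C1), (C2), (C4), or (D1). Under (T1) and (T2),
the proof does not use the intercept in \(X^t\).

For binary attributes and binary items, (C3) requires \(J\geq3K\). Condition (T2)
allows \(J=K\), while Theorem~\ref{thm:main} and Theorem~\ref{thm:any}(c) allow
\(J=1\).

The earlier strict conclusion assumes two items with all the main effects of each
attribute (D1), and no interactions (D2). If the items in (D1) measure one
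attribute each, then (O) holds. Theorem~\ref{thm:any}(a) then gives that
conclusion with one such item per attribute and without (D2).

Some such reading is needed for the step of the earlier proof that recovers
\(\beta\) from the unordered columns of \(B\). For \(K=2\) and \(L=4\), additive
contributions \((0,1,2,3)\) and \((0,4,8,12)\) give the same sixteen sums as
\((0,1,4,5)\) and \((0,2,8,10)\). When (O) fails, our conclusion is that of part
(b).

\subsection{Sharpness}

Suppose the distribution of the responses depends on an open set of parameters
through fewer analytic functions than there are coordinates. The Jacobian of these
functions has locally constant rank outside a null set. By the constant rank
theorem, almost every value then lies on a curve of equivalent values and is not
identifiable.

The bounds \(T\geq2\) and \(J\geq1\) in Theorem~\ref{thm:main} cannot be lowered,
since \(\xi\) does not enter the model when \(T=1\). For one saturated binary item
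we have \(\nu=\dim\Theta\), and at \(T=2\) the dimension count forces
\(N\geq\nu/3\). Thus the bound \(N\geq2\nu+2\) for \(D=2\) has the right order.
For the same item with \(D=1\), the count forces \(2^T>L^K\), that is,
\(T>K\log_2L\). Thus Theorem~\ref{thm:any}(c) also has the right order.

One might hope that the criterion of Theorem~\ref{thm:main} holds for every
design, or for every \(\theta_s\) with nonzero slopes. Both statements are false.

\begin{example}[A condition on the design is needed]
Let \(K=L=2\) and \(D=1\), with a saturated transition model, so that
\(\dim\Theta_s=11\). Let all items depend on the state only through \(v_1v_2\).
The responses then depend on the chain only through its visits to \((1,1)\), which
form a delayed renewal process. Let \(V\) be the \(3\times3\) block of the
transition matrix on the other states. Let \(x\) and \(y\) be the restrictions to
those states of the initial distribution and of the row of \((1,1)\). The two
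waiting time distributions are determined by \(xV^i\mathbf1\) and
\(yV^i\mathbf1\), \(i\geq0\). By the Cayley--Hamilton theorem, these sequences are
determined by the three coefficients of the characteristic polynomial of \(V\) and
by their first three terms. Since \(9<11\), almost no \(\theta_s\) is identified,
whatever \(N\), \(J\), and \(T\) may be.
\end{example}

\begin{example}[An exceptional set is needed]
Let \(K=1\), \(L=3\), \(T=2\), and \(X_n^1\lambda=X_n^2\lambda=s_n\). Let the
items depend on the state only through \(I(v\geq1)\). Write
\(\gamma=\gamma_{12}\), and let \(\dtr(v)\xi\) equal \(0,-\eta,0\) for
\(v=0,1,2\), where \(\eta>0\). At covariate value \(s\),
\[
P(\alpha^1\geq1,\alpha^2\geq1)
=\Phi(s)\{\Phi(s-\gamma)+\Phi(s-\eta)\}-\Phi(s-\gamma)\Phi(s-\eta).
\]
The probabilities \(P(\alpha^1\geq1)\) and \(P(\alpha^1=0,\alpha^2\geq1)\) involve
neither \(\gamma\) nor \(\eta\). Exchanging \(\gamma\) and \(\eta\) therefore
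gives an equivalent value. Here (S1) holds and (S2) fails.
\end{example}

\section{Discussion}

We have shown that a continuous covariate reduces the generic identifiability of
this model to the requirement that each attribute be measured at all. The priors
of \citet{wayman2026} are sparse in \(\beta\) and continuous in \(\theta_s\), so
the characterization covers a set of prior probability one. It uses only the item
margins at the first time point and the expected total score at the second.

Identification from so few items relies on the probit form of the structural
model, and our results say nothing about the precision of estimates. Conditions
(S1) and (S2) are not claimed to be necessary. For \(K\geq2\), they exclude
\(R=I\) and some sparse choices of \(\xi\), which we cover only under the
conditions of Theorem~\ref{thm:any}(a). For designs with few distinct covariate
values, Theorem~\ref{thm:any} gives sufficient conditions, and a complete
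characterization remains open.

\begin{thebibliography}{99}
\small
\bibitem[Alexandrovich et al.(2016)]{alexandrovich2016}
Alexandrovich, G., Holzmann, H., \& Leister, A. (2016). Nonparametric
identification and maximum likelihood estimation for hidden Markov models.
\emph{Biometrika, 103}, 423--434.
\bibitem[Allman et al.(2009)]{allman2009}
Allman, E. S., Matias, C., \& Rhodes, J. A. (2009). Identifiability of parameters
in latent structure models with many observed variables. \emph{Annals of
Statistics, 37}, 3099--3132.
\bibitem[Bonhomme et al.(2016)]{bonhomme2016}
Bonhomme, S., Jochmans, K., \& Robin, J.-M. (2016). Estimating multivariate
latent-structure models. \emph{Annals of Statistics, 44}, 540--563.
\bibitem[Chen(1977)]{chen1977}
Chen, K.-T. (1977). Iterated path integrals. \emph{Bulletin of the American
Mathematical Society, 83}, 831--879.
\bibitem[Deb et al.(2022)]{deb2022}
Deb, N., Saha, S., Guntuboyina, A., \& Sen, B. (2022). Two-component mixture model
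in the presence of covariates. \emph{Journal of the American Statistical
Association, 117}. arXiv:1810.07897.
\bibitem[Deneufch\^atel et al.(2011)]{ddms2011}
Deneufch\^atel, M., Duchamp, G. H. E., Hoang Ngoc Minh, V., \& Solomon, A. I.
(2011). Independence of hyperlogarithms over function fields via algebraic
combinatorics. In \emph{Algebraic Informatics} (LNCS 6742). Springer.
\bibitem[Gassiat et al.(2016)]{gassiat2016}
Gassiat, E., Cleynen, A., \& Robin, S. (2016). Inference in finite state space non
parametric hidden Markov models and applications. \emph{Statistics and Computing,
26}, 61--71.
\bibitem[He et al.(2023)]{he2023}
He, S., Culpepper, S. A., \& Douglas, J. (2023). A sparse latent class model for
polytomous attributes in cognitive diagnostic assessments. In \emph{Essays on
Contemporary Psychometrics}. Springer.
\bibitem[Huang et al.(2026)]{huang2026}
Huang, Z., Ouyang, J., \& Kang, K. (2026). Endogeneity-aware cognitive diagnostic
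model for multidomain ordinal assessments. arXiv:2608.10913.
\bibitem[Khovanskii(1991)]{khovanskii1991}
Khovanskii, A. G. (1991). \emph{Fewnomials}. American Mathematical Society.
\bibitem[Kruskal(1977)]{kruskal1977}
Kruskal, J. B. (1977). Three-way arrays: Rank and uniqueness of trilinear
decompositions, with application to arithmetic complexity and statistics.
\emph{Linear Algebra and its Applications, 18}, 95--138.
\bibitem[Liu and Culpepper(2025)]{liu2025}
Liu, Y., \& Culpepper, S. A. (2025). Designing learning intervention studies:
Identifiability of heterogeneous hidden Markov models. \emph{Psychometrika}.
\bibitem[Liu et al.(2023)]{liu2023}
Liu, Y., Culpepper, S. A., \& Chen, Y. (2023). Identifiability of hidden Markov
models for learning trajectories in cognitive diagnosis. \emph{Psychometrika, 88},
361--386.
\bibitem[Ma et al.(2026)]{ma2026}
Ma, Y., Ishida, S., Cain, K., \& Wallin, G. (2026). NLP-informed dynamic cognitive
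diagnosis modelling. arXiv:2604.07179.
\bibitem[Ouyang and Xu(2022)]{ouyang2022}
Ouyang, J., \& Xu, G. (2022). Identifiability of latent class models with
covariates. \emph{Psychometrika, 87}, 1343--1360.
\bibitem[Sharan et al.(2017)]{sharan2017}
Sharan, V., Kakade, S., Liang, P., \& Valiant, G. (2017). Learning overcomplete
HMMs. arXiv:1711.02309.
\bibitem[Sontag(2002)]{sontag2002}
Sontag, E. D. (2002). For differential equations with \(r\) parameters, \(2r+1\)
experiments are enough for identification. \emph{Journal of Nonlinear Science,
12}, 553--583.
\bibitem[Wayman et al.(2026)]{wayman2026}
Wayman, E. A., Culpepper, S. A., Douglas, J., \& Bowers, J. (2026). A restricted
latent class hidden Markov model for polytomous responses, polytomous attributes,
and covariates: Identifiability and application. \emph{Journal of Educational and
Behavioral Statistics}. arXiv:2503.20940.
\bibitem[Xu(2017)]{xu2017}
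Xu, G. (2017). Identifiability of restricted latent class models with binary
responses. \emph{Annals of Statistics, 45}, 675--707.
\bibitem[Zhang et al.(2026)]{zhang2026}
Zhang, W., Wang, Y., \& Gu, Y. (2026). Discrete causal representation learning.
arXiv:2603.25017.
\end{thebibliography}

\newpage
\noindent{\LARGE\textbf{Supplementary Materials}}

\section*{Supplementary Material A}

Here we prove Theorem~\ref{thm:main}. The \emph{line} of respondent \(n\) is the
family of covariate paths obtained by replacing \(s_n\) with a variable
\(s\in\RR\). We establish three results and combine them in Section A.4.
\begin{enumerate}
\item[(1)] The derivative of a probit expectation along a line splits uniquely
into contributions of thresholds (Lemmas \ref{lem:words}--\ref{lem:indep}).
\item[(2)] The expected total scores along a line determine the structural
parameters on that line (Proposition~\ref{prop:line}).
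\item[(3)] Agreement at the observed covariates implies agreement along all but
\(2\nu\) of the lines (Lemma~\ref{lem:finite}).
\end{enumerate}

\subsection*{A.1 \quad Result (1): Separating the Thresholds}

In this supplement, a prime denotes a derivative in \(s\). A \emph{letter} is an
affine function \(h(s)\) with positive slope. Put \(\omega_h=h'\,\phi(h)\), where
\(\phi\) is the standard normal density. For finite words \(\mathbf w\) in the
letters, define the iterated integrals \citep{chen1977}
\[
I_\emptyset=1,\qquad I_{h\mathbf w}(s)=\int_0^s\omega_h(x)I_{\mathbf w}(x)\,dx,
\]
and let \(\mathcal I\) be their real linear span. A function \(f\) belongs to
\(\mathcal I\) exactly when \(f'\) is a finite sum \(\sum_h\omega_hf_h\) with all
\(f_h\in\mathcal I\). The product rule and induction on total word length show
that \(\mathcal I\) is closed under multiplication.

The second half of the next proof follows the independence criterion of
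\citet{ddms2011}. The first half checks that criterion by a version of Liouville's
argument that \(\Phi\) is not elementary.

\begin{lemma}\label{lem:words}
The functions \(I_{\mathbf w}\) are linearly independent.
\end{lemma}

\begin{proof}
Let \(\mathbb F\) be the field of meromorphic functions generated by the real
rational functions and the functions \(e^q\), where \(q\) is a real polynomial
with \(q(0)=0\). It is closed under differentiation and contains each
\(\omega_h\). Factoring out the dominant terms of the numerator and denominator,
we can write any nonzero element as \(\varrho e^q(1+\epsilon)\). Here \(\varrho\)
is a nonzero rational function, and \(\epsilon\) and \(\epsilon'\) decay at least
exponentially as \(s\to+\infty\).

We first show that no \(f\in\mathbb F\) satisfies \(f'=\sum_hc_h\omega_h\) with
real constants \(c_h\) that are not all zero. Distinct letters have distinct
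polynomials \(h^2-h(0)^2\). Such an equation would therefore give
\(f'=Ce^{q_0}(1+\epsilon_0)\), with \(C\neq0\) and \(q_0\) a strictly concave
quadratic. Then \(f\) has a finite limit at \(+\infty\), which we subtract. By
l'H\^opital's rule, \(f\sim Ce^{q_0}/q_0'\), so \(f=\varrho e^{q_0}(1+\epsilon)\).
Differentiating shows that the rational function \(\varrho'+q_0'\varrho-C\) decays
exponentially. Hence
\[
\varrho'+q_0'\varrho=C .
\]
A complex pole of \(\varrho\) would give a pole of higher order on the left. A
nonzero polynomial \(\varrho\) would give a left side of positive degree. Both are
impossible.

Now suppose that \(\sum_{\mathbf w}f_{\mathbf w}I_{\mathbf w}=0\) is a nontrivial
relation over \(\mathbb F\). Choose it so that the greatest word length \(\ell\)
is minimal and, subject to this, the number of words of length \(\ell\) is
minimal. Then \(\ell\geq1\). Divide so that \(f_{h_0\mathbf u}=1\) for some word
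\(h_0\mathbf u\) of length \(\ell\). Differentiation gives
\[
\sum_{\mathbf w}\Big(f_{\mathbf w}'+\sum_h\omega_hf_{h\mathbf w}\Big)I_{\mathbf w}=0 .
\]
This relation has fewer words of length \(\ell\) and no longer words, so all its
coefficients vanish. Hence \(f_{\mathbf w}\) is constant for every word of length
\(\ell\), and \(f_{\mathbf u}'=-\sum_hf_{h\mathbf u}\omega_h\). Since
\(f_{h_0\mathbf u}=1\), this contradicts the previous paragraph.
\end{proof}

By Lemma~\ref{lem:words}, each \(f\in\mathcal I\) has a \emph{unique} expansion
\begin{equation}\label{eq:partial}
f'=\sum_h\omega_h\,\partial_hf,\qquad\partial_hf\in\mathcal I .
\end{equation}
Indeed, integrating the difference of two expansions gives a linear relation among
the \(I_{h\mathbf w}\). By uniqueness, each \(\partial_h\) is linear and satisfies
the product rule. We say that \(h\) \emph{occurs} in \(f\) if
\(\partial_hf\neq0\). The function \(\partial_hf\) depends only on the function
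\(f\), and not on the parameters used to represent it.

For \(G:A\to\RR\), \(k\in[K]\), and \(l\in[L-1]\), let \(\Delta_{kl}G\) be the
value of \(G\) at \(v_k=l\) minus its value at \(v_k=l-1\). This is a function of
the other \(K-1\) coordinates.

\begin{lemma}\label{lem:deriv}
Let \(Z\sim N_K(a+sb,\Sigma)\), with \(\Sigma\) positive definite. Let \(\alpha\)
be the state whose cell contains \(Z\), and let \(f(s)=E\,G(\alpha)\). For
\(b_k\neq0\), put
\[
h_{kl}(s)=\sgn(b_k)\,(a_k+sb_k-\gamma_{kl})/\Sigma_{kk}^{1/2}.
\]
Then \(f\in\mathcal I\), and
\begin{equation}\label{eq:deriv}
\partial_hf=\sum_{(k,l):\,h_{kl}=h}\sgn(b_k)\,
E\big[\Delta_{kl}G(\alpha_{-k})\mid Z_k=\gamma_{kl}\big].
\end{equation}
\end{lemma}

\begin{proof}
For \(G=I(\,\cdot\geq u)\), we have
\(f=P(Z_k>\gamma_{k,u_k}\text{ for all }k)\). If \(u_k\geq1\), the derivative of
this probability in the \(k\)th mean is the density of \(Z_k\) at
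\(\gamma_{k,u_k}\) times \(P(\alpha_{-k}\geq u_{-k}\mid Z_k=\gamma_{k,u_k})\). If
\(u_k=0\), it is zero. The chain rule gives
\[
f'=\sum_{k:\,b_k\neq0}\ \sum_l\omega_{h_{kl}}\sgn(b_k)\,
E\big[\Delta_{kl}G(\alpha_{-k})\mid Z_k=\gamma_{kl}\big].
\]
These indicators span all functions on \(A\), so the formula holds for every
\(G\). Given \(Z_k=\gamma_{kl}\), the vector \(Z_{-k}\) is normal, with a mean that
is affine in \(s\) and a constant positive definite covariance. By induction on
\(K\), starting from the constants at \(K=0\), the conditional expectations belong
to \(\mathcal I\). Both claims follow.
\end{proof}

We will apply Lemma~\ref{lem:deriv} repeatedly, starting from \(\Sigma=R\). Once
the coordinates in \(I\) have been fixed at thresholds, the letters of attribute
\(k\notin I\) have slope \(|b_{k|I}|\). This follows from the formula for a
conditional normal distribution.

\begin{lemma}\label{lem:indep}
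Under (S1), the functions \(s\mapsto p_{a+sb}(v)\), \(v\in A\), are linearly
independent.
\end{lemma}

\begin{proof}
We show by induction on \(K\) that \(E\,G(\alpha)\equiv0\) implies \(G=0\). The
case \(K=0\) is trivial. The letters \(h_{kl}\) are distinct, so \eqref{eq:deriv}
gives \(E[\Delta_{kl}G\mid Z_k=\gamma_{kl}]\equiv0\) for all \(k\) and \(l\).
After standardization, this conditional distribution has conditional slopes
\(b_{i|I\cup\{k\}}\), so it again satisfies (S1). By induction, every
\(\Delta_{kl}G\) vanishes. Thus \(G\) is constant, and hence zero.
\end{proof}

\subsection*{A.2 \quad Result (2): Identification Along a Line}

Fix a line, and write its means as \(a^w+sb\), for \(w\in\{o\}\cup A\). Moving
along the line does not affect (S2). For \(g:A\to\RR\), define the following
functions of \(s\):
\[
\pi_v=P(\alpha^1=v),\quad F_v=E[g(\alpha^2)\mid\alpha^1=v],\quad
f_1=\sum_v\pi_v\,g(v),\quad f_2=\sum_v\pi_vF_v .
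\]
Tildes denote the same objects for a second pair \((\wt\theta_s,\wt g)\).

\begin{proposition}\label{prop:line}
Let \(g\) and \(\wt g\) be nondecreasing, and let \(g\) depend on every attribute.
Let \(\theta_s\) satisfy (S1) and (S2), and let \(\wt\theta_s\) be arbitrary. If
\(f_1=\wt f_1\) and \(f_2=\wt f_2\) on \(\RR\), then after a permutation of the
attributes of \((\wt\theta_s,\wt g)\),
\[
\wt b=b,\qquad\wt\gamma=\gamma,\qquad\wt R=R,\qquad
\wt a^w=a^w\quad\text{for all }w\in\{o\}\cup A .
\]
\end{proposition}

\begin{proof}
Put \(h_{kl}^w=\sgn(b_k)(a_k^w+sb_k-\gamma_{kl})\). By (S1) and (S2), these
letters are all distinct. Call \((k,l)\) \emph{visible} if \(\Delta_{kl}g\) is not
identically zero. Each attribute has a visible threshold. Since
\(\Delta_{kl}g\geq0\) and all cells have positive probability, the conditional
expectation of \(\Delta_{kl}g\) in \eqref{eq:deriv} is positive for all \(s\) if
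\((k,l)\) is visible. Otherwise it is zero.

\medskip\noindent\emph{Step 1: the slopes.}
The letters occurring in \(f_1\) are the \(h_{kl}^o\) with \((k,l)\) visible, and
\(\partial_{h^o_{kl}}f_1\) has the sign of \(b_k\). Their slopes are the \(K\)
distinct positive numbers \(|b_k|\). Every letter occurring in \(\wt f_1\) has one
of the slopes \(|\wt b_k|\). Hence, after a permutation, \(|\wt b_k|=|b_k|\) for
all \(k\).

The letters \(\wt h_{kl}^o\) are then distinct, so the same description applies to
\(\wt f_1\). Comparing signs gives \(\wt b=b\). Moreover,
\begin{equation}\label{eq:visible}
\{h_{kl}^o:(k,l)\text{ visible for }g\}
=\{\wt h_{kl}^o:(k,l)\text{ visible for }\wt g\}.
\end{equation}
In particular, \(g\) and \(\wt g\) have the same number of visible thresholds.

\medskip\noindent\emph{Step 2: the letters of \(f_2\).}
Let \(H=H_1\cup H_2\), where
\[
H_1=\{h_{kl}^o:k\in[K],\ l\in[L-1]\},\qquad
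H_2=\{h_{kl}^v:v\in A,\ (k,l)\text{ visible}\}.
\]
We say that \(h_{kl}^v\) \emph{belongs to} \(v\). Only letters of \(H_1\) occur in
\(\pi_v\), and only letters of \(H_2\) belonging to \(v\) occur in \(F_v\). For
\(h\in H_1\), and for \(e\in H_2\) belonging to \(v\), the product rule gives
\begin{equation}\label{eq:first}
\partial_hf_2=\sum_u(\partial_h\pi_u)F_u,\qquad
\partial_ef_2=\pi_v\,\partial_eF_v .
\end{equation}
By \eqref{eq:deriv}, the function \(\partial_eF_v\) never vanishes, and at every
\(s\),
\begin{equation}\label{eq:sign}
\sgn\big(\partial_{h_{kl}^o}\pi_v\big)=\sgn(b_k)\{I(v_k=l)-I(v_k=l-1)\}.
\end{equation}
Letters occurring in \(\partial_h\pi_u\) or \(\partial_eF_v\) have slopes of the
form \(|b_{i|\{k\}}|\). By (S1), they are not in \(H\). Therefore
\begin{equation}\label{eq:second}
\begin{gathered}
\partial_e\partial_hf_2=\partial_h\partial_ef_2=(\partial_h\pi_v)(\partial_eF_v),\\
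\partial_{h_1}\partial_{h_2}f_2=0\quad
\text{if }h_1,h_2\in H_1\text{ or }h_1,h_2\in H_2 .
\end{gathered}
\end{equation}
By \eqref{eq:first}--\eqref{eq:second}, every letter of \(H\) occurs in \(f_2\).
This includes the letters of invisible thresholds in \(H_1\).

\medskip\noindent\emph{Step 3: the same formulas hold for the competitor.}
List the letters \(\wt h_{kl}^o\) for all \((k,l)\), and the letters
\(\wt h_{kl}^v\) for all \(v\) and all \((k,l)\) visible for \(\wt g\). By Step~1,
this list has \(|H|\) entries. It contains every letter occurring in
\(\wt f_2=f_2\). It therefore has no repetitions, and \(H\) is the disjoint union
of \(\wt H_1\) and \(\wt H_2\). Thus \eqref{eq:first} and \eqref{eq:sign} hold
with tildes.

To obtain \eqref{eq:second} with tildes, it remains to show that no
\(|\wt b_{i|\{k\}}|\) equals any \(|b_j|\). This is vacuous if \(K=1\). Otherwise
fix \(i\neq k\), and put \(h=h_{k1}^o\). Let \(h^*\) be the letter of threshold
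\((i,1)\) in the initial distribution conditioned on \(Z_k=\gamma_{k1}\). Its
slope is \(|b_{i|\{k\}}|\), so \(h^*\notin H\), and
\[
\partial_{h^*}\partial_hf_2=\sum_u(\partial_{h^*}\partial_h\pi_u)F_u .
\]
Letters occurring in \(\partial_{h^*}\partial_h\pi_u\) have slopes
\(|b_{j|\{i,k\}}|\), so they are not in \(H\) either. For \(e\in H_2\) belonging
to the state \(0\), we obtain
\[
\partial_e\partial_{h^*}\partial_hf_2
=(\partial_{h^*}\partial_h\pi_0)(\partial_eF_0)\neq0 .
\]
Indeed, up to sign, the first factor is the conditional probability that the
remaining \(K-2\) attributes are zero. Hence \(h^*\) occurs in
\(\partial_hf_2=\partial_h\wt f_2\).

Since \(h\) has slope \(|b_k|\), it is also a letter of attribute \(k\) for the
competitor. By \eqref{eq:first} with tildes, every letter occurring in
\(\partial_h\wt f_2\) has slope \(|b_j|\) for some \(j\), or slope
\(|\wt b_{j|\{k\}}|\) for some \(j\neq k\). The \(K-1\) numbers
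\(|b_{i|\{k\}}|\) are distinct and differ from every \(|b_j|\). They must
therefore exhaust the \(K-1\) numbers \(|\wt b_{j|\{k\}}|\). This proves the
claim.

\medskip\noindent\emph{Step 4: the thresholds.}
Join \(h_1,h_2\in H\) by an edge if \(\partial_{h_1}\partial_{h_2}f_2\neq0\). By
\eqref{eq:second}, both \((H_1,H_2)\) and \((\wt H_1,\wt H_2)\) are bipartitions
of this graph.

The graph is connected. By \eqref{eq:sign}, a letter belonging to \(v\) is
adjacent to the letters in \(H_1\) of all thresholds that bound the cell of \(v\).
Any two thresholds of different attributes bound a common cell, and so do two
consecutive thresholds of one attribute.

A connected graph has at most one bipartition, up to exchanging its classes. By
\eqref{eq:visible}, \(H_1\) meets \(\wt H_1\). Hence \(\wt H_1=H_1\) and
\(\wt H_2=H_2\). For each \(k\), the sets \(\{a_k^o-\gamma_{kl}\}_l\) and
\(\{\wt a_k^o-\wt\gamma_{kl}\}_l\) are thus equal. The thresholds are ordered and
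begin at zero, so \(\wt a^o=a^o\) and \(\wt\gamma=\gamma\). By
\eqref{eq:visible}, the same thresholds are visible for \(g\) and \(\wt g\).

\medskip\noindent\emph{Step 5: the transitions and correlations.}
Let \(e\in H_2\) belong to \(v\) under \(\theta_s\) and to \(\wt v\) under
\(\wt\theta_s\). For every \(h\in H_1\), \eqref{eq:first} and \eqref{eq:second}
give
\begin{equation}\label{eq:ratio}
\frac{\partial_h\pi_v}{\pi_v}
=\frac{\partial_h\partial_ef_2}{\partial_ef_2}
=\frac{\partial_h\wt\pi_{\wt v}}{\wt\pi_{\wt v}} .
\end{equation}
The signs in \eqref{eq:sign} determine the state, so \(\wt v=v\). Thus, for each
\(v\) and \(k\), the sets \(\{a_k^v-\gamma_{kl}\}\) and
\(\{\wt a_k^v-\gamma_{kl}\}\), taken over the visible \((k,l)\), are equal.
Comparing their maxima gives \(\wt a^v=a^v\).

Finally, multiply \eqref{eq:ratio} by \(\omega_h\) and sum over \(h\in H_1\). By
\eqref{eq:partial}, \((\log\pi_v)'=(\log\wt\pi_v)'\), so \(\wt\pi_v=c_v\pi_v\) for
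constants \(c_v\). Both families sum to one, so \(\sum_v(c_v-1)\pi_v=0\).
Lemma~\ref{lem:indep} gives \(c_v=1\) for all \(v\). The initial distributions
agree, and therefore \(\wt R=R\).
\end{proof}

\subsection*{A.3 \quad Result (3): Finitely Many Respondents}

The next lemma adapts the dimension argument of \citet{sontag2002} to respondents
who lie on different lines.

\begin{lemma}\label{lem:finite}
Let \(\Omega\subset\RR^{2\nu}\) be open. For \(n\in[N]\), let
\(\Psi_n(\vartheta,s)\) be a smooth vector-valued function on
\(\Omega\times\RR\) that is analytic in \(s\). For almost every
\((s_1,\ldots,s_N)\), the following holds for all \(\vartheta\in\Omega\): at most
\(2\nu\) indices \(n\) satisfy both \(\Psi_n(\vartheta,s_n)=0\) and
\(\Psi_n(\vartheta,\cdot)\not\equiv0\).
\end{lemma}

\begin{proof}
Suppose \(2\nu+1\) indices have both properties. For each of them, some component
of \(\Psi_n(\vartheta,\cdot)\) has a zero of finite order at \(s_n\). So some
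\(s\)-derivative \(\psi_n\) of that component, possibly of order zero, satisfies
\(\psi_n(\vartheta,s_n)=0\) and \(\psi_n'(\vartheta,s_n)\neq0\).

Fix the indices, the components, and the orders. By the implicit function theorem,
these conditions define a smooth manifold of dimension \(2\nu\) in
\(\Omega\times\RR^{2\nu+1}\). Its projection to \(\RR^{2\nu+1}\) is a null set.
There are only countably many such choices.
\end{proof}

When \(D=2\) and the covariate is constant over time, all respondents lie on one
line, and there is a deterministic substitute for this lemma. A Pfaffian chain on
\(\RR\) is a finite list of analytic functions in which each derivative is a
polynomial in \(s\), the function itself, and the earlier functions. For any
polynomial in such a chain, the number of connected components of the zero set is
bounded in terms of the length of the chain and the degrees
\citep{khovanskii1991}.

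Apply Lemma~\ref{lem:deriv} repeatedly to all \(\pi_v\), \(F_v\), \(\wt\pi_v\),
and \(\wt F_v\). List the resulting functions \(\phi(h)\) first, and then the
expectations in order of increasing dimension. This is a Pfaffian chain of degree
at most two, with length bounded in terms of \(K\) and \(L\). For any \(g\) and
\(\wt g\), each \(f_t-\wt f_t\) is a polynomial of degree at most two in the
chain. So there is an \(N_0=N_0(K,L)\) such that \(f_t-\wt f_t\) vanishes
identically once it has \(N_0\) zeros. The argument below then applies with no
exceptional respondents.

\subsection*{A.4 \quad Completing the Proof of Theorem~\ref{thm:main}}

\emph{The exceptional set.}
Each \(b_{k|I}^2\) is a rational function of \((b,R)\) that equals \(b_k^2\) when
\(R\) is the identity. So these functions are nonzero, and they differ for
different \(k\). For the same \(k\) and two different sets \(I_1,I_2\), we may
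take \(i\in I_1\setminus I_2\). Let \(R_{ik}=\rho\) be the only nonzero
correlation. The two functions then equal \((b_k-\rho b_i)^2/(1-\rho^2)\) and
\(b_k^2\), so they differ. Hence (S1) fails only on a null set.

For \(w_1\neq w_2\), the linear form \(a_k^{w_1}-a_k^{w_2}\) has a nonzero
coefficient on an intercept or a main effect in \(\xi\). Hence (S2) fails only on
finitely many hyperplanes.

\medskip\noindent\emph{Sufficiency.}
Let \(g=\sum_{j,m}G_{jm}\), the expected total score given the state. It is
nondecreasing, and it depends on every attribute if \(Q\) has no zero column.

The curves \((f_1,f_2)\) can be parameterized by \((\theta_s,g)\), with
\(g\in\RR^A\), or by \((\theta_s,\theta_m)\), with monotonicity ignored. One of
these parameter sets is an open subset of \(\RR^\nu\). The same is true of each
curve \(\sum_v\pi_vG_{jm}(v)\). Apply Lemma~\ref{lem:finite} to
\((f_1-\wt f_1,f_2-\wt f_2)\), and separately to the difference of the two curves
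for each \((j,m)\). This excludes one null set of designs, which does not depend
on \(\theta\) or \(\wt\theta\).

Let \(\wt\theta\) be equivalent to \(\theta\). All these differences vanish at the
observed \(s_n\). So Proposition~\ref{prop:line} applies on the lines of all but
at most \(2\nu\) respondents. The permutation is the same on all these lines,
because it is determined by \(|\wt b_k|=|b_k|\). After applying it, we have
\(\wt\gamma=\gamma\), \(\wt R=R\), and \(X_n^1\wt\lambda=X_n^1\lambda\) for these
respondents. By (X2), \(\wt\lambda=\lambda\). The equalities \(\wt a^v=a^v\) then
give \(\wt\xi=\xi\).

Since \(N>2\nu\), for each \((j,m)\) there is a line on which
\(\sum_v\pi_v\{G_{jm}(v)-\wt G_{jm}(v)\}\equiv0\). Lemma~\ref{lem:indep} gives
\(\wt G_{jm}=G_{jm}\). Therefore \(\wt\theta_m=\theta_m\).

\medskip\noindent\emph{Necessity.}
Suppose that column \(k\) of \(Q\) is zero. At every time point, replace the
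underlying normal variable \(Z_k\) by \(\gamma_{k,L-1}-Z_k\), and use the
thresholds \(\wt\gamma_{kl}=\gamma_{k,L-1}-\gamma_{k,L-l}\). Almost surely, this
replaces \(\alpha_k\) by \(L-1-\alpha_k\).

The new chain belongs to the model. The intercept in \(\lambda\) absorbs the
shift, the correlations involving \(k\) change sign, and the span of the
components of \(\dtr\) is invariant under reversal of an attribute. With the same
\(\theta_m\), the responses have the same distribution. However, \(\wt b\) is
\(b\) with the nonzero entry \(b_k\) negated, so it is not a permutation of \(b\).
Thus \(\theta\) is not identifiable. \qed

\section*{Supplementary Material B}

Here we prove Theorem~\ref{thm:any}. Let \(\wt\theta\) be equivalent to
\(\theta\). We establish three results and combine them in Section B.4.
\begin{enumerate}
\item[(1)] Sufficiently long windows of responses have full rank.
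\item[(2)] There are a permutation \(\sigma\) of \(A\) and a time \(t_*\geq2\)
such that, for all \(y\), \(n\), \(u\), and \(v\),
\begin{equation}\label{eq:sigma}
\wt B(y,\sigma v)=B(y,v),\qquad
\wt U_n^{t_*}(\sigma u,\sigma v)=U_n^{t_*}(u,v).
\end{equation}
\item[(3)] The permutation \(\sigma\) is a permutation of the attributes.
\end{enumerate}

\subsection*{B.1 \quad Result (1): Windows of Full Rank}

We suppress the respondent's index. Let \(\mathcal P^t\) be the matrix of joint
probabilities of \((Y^1,\ldots,Y^t)\) and \(\alpha^t\). Let
\(\mathcal F_\tau^t\) be the matrix of conditional probabilities of
\((Y^t,\ldots,Y^{t+\tau-1})\) given \(\alpha^t\). The columns of both matrices are
indexed by \(A\). We use the following condition.
\begin{enumerate}
\item[(W\(_\tau\))] \(T\geq2\tau+2\), and \(B\) has distinct columns. For every
respondent, all transition matrices are invertible, and \(\mathcal P^\tau\) and
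all \(\mathcal F_\tau^t\) have rank \(S\).
\end{enumerate}

\begin{lemma}\label{lem:growth}
If (T3) holds and the transition matrices are invertible, then (W\(_\tau\)) holds
with \(\tau=S-\rank B+1\).
\end{lemma}

\begin{proof}
Let \(V\subset\RR^A\) be a subspace containing a strictly positive function. Let
\(V^+\) be the span of the pointwise products \(B(y,\cdot)f\), for all \(y\) and
all \(f\in V\). Summing over \(y\) shows that \(V\subset V^+\). If \(V^+=V\), then
\(V\) is invariant under the algebra generated by the rows of \(B\). These rows
separate the states, so this algebra is \(\RR^A\), and \(V=\RR^A\). Thus
\(\dim V^+\geq\min(S,\dim V+1)\).

The row space of \(\mathcal P^{t+1}\) is \(V^+\), where \(V\) is the row space of
\(\mathcal P^tU^{t+1}\). The row space of \(\mathcal F_{i+1}^t\) is \(V^+\), where
\(V\) is the row space of \(\mathcal F_i^{t+1}(U^{t+1})^\top\). In both cases, the
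sum of the rows is strictly positive. Since \(\mathcal P^1\) and
\(\mathcal F_1^t\) have the rank of \(B\), the result follows by induction.
\end{proof}

The next proof uses shift registers to exhibit nonzero minors. For unrestricted
chains, a related use of special transition structures appears in
\citet{sharan2017}.

\begin{lemma}\label{lem:shift}
For almost every \(\theta_s\), all transition matrices are invertible. Under the
assumptions of Theorem~\ref{thm:any}(c), almost every \(\theta\) with the given
pattern satisfies (W\(_\tau\)) with \(\tau=K\lceil\log_2L\rceil\).
\end{lemma}

\begin{proof}
If \(u_k<v_k\), the main effect of level \(v_k\) of attribute \(k\) enters
\(\mu_j(v)-\mu_j(u)\) with coefficient one. It is active for some \(j\), so the
columns of \(B\) are distinct almost everywhere.

The minors of the other matrices are analytic on the connected open parameter set
obtained by ignoring monotonicity. A nonzero analytic function vanishes only on a
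null set. It therefore suffices to find, for each matrix separately, a limit of
parameter values at which it has rank \(S\).

Set the non-intercept rows of \(\lambda\) to zero, let \(R\) be the identity, put
\(\gamma_{kl}=c(l-1)\) for \(l\in[L-1]\), and let \(c\to\infty\). In the limit, a
coordinate with mean \(c(l-\frac12)\) takes level \(l\). A coordinate with mean
\(cl\) takes levels \(l\) and \(l+1\) with equal probability if
\(0\leq l\leq L-2\), and takes level \(L-1\) if \(l\geq L-1\). The intercepts and
main effects in \(\xi\) allow each transition mean to be any function of one
previous attribute. In particular, the means \(c(v_k-\frac12)\) make every
transition matrix tend to the identity. This proves the first claim.

For each \(l\in[L-1]\), choose an item \(j(l)\) for which the main effect of level
\(l\) of attribute~1 is active. The pattern allows
\[
\mu_j(v)=-c\,(-1)^{\#\{l\leq v_1:\ j(l)=j\}} .
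\]
In the limit, \(\sum_jI(Y_j^t\geq1)\) has the parity of \(\alpha_1^t\). So the
responses reveal this parity.

For \(\mathcal F_\tau^t\), use the limiting transition
\(v\mapsto(v_2,\ldots,v_K,\lfloor v_1/2\rfloor)\). The \(\tau\) observed parities
are all the binary digits of the starting state. The columns therefore have
disjoint nonempty supports.

For \(\mathcal P^\tau\), let \(\epsilon_1,\epsilon_2,\ldots\) be independent fair
bits. Use the limiting chain that starts at \((\epsilon_1,0,\ldots,0)\) and moves
at time \(t\) by
\[
v\mapsto(\min(2v_K+\epsilon_t,L-1),v_1,\ldots,v_{K-1}).
\]
At each time, there are at most two possible new states, and the observed parity
distinguishes them. So the responses determine \(\alpha^\tau\). Each coordinate of
\(\alpha^\tau\) is built from its own \(\lceil\log_2L\rceil\) bits, so every state
has positive probability. Again, the columns have disjoint nonempty supports.
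\end{proof}

\subsection*{B.2 \quad Result (2): Recovering the States}

We use the following case of Kruskal's theorem
\citep{kruskal1977,allman2009}. Suppose that three finite random variables are
independent given a latent variable with \(S\) states of positive probability.
Suppose that two of the three conditional probability matrices have rank \(S\),
and that the third has distinct columns. Then every \(S\)-state representation of
their joint distribution has the same three matrices, up to a common permutation
of the states.

\begin{lemma}\label{lem:kruskal}
Suppose that (W\(_\tau\)) holds, or that (T1) or (T2) holds with invertible
transition matrices. Then \eqref{eq:sigma} holds.
\end{lemma}

\begin{proof}
Under (T1), condition on \(\alpha^1\) and use the two sets of items at time~1
together with \(Y^2\). Under (T2), condition on \(\alpha^2\) and use
\(Y^1,Y^2,Y^3\). In each case, Kruskal's theorem gives the first equality in
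\eqref{eq:sigma}. Since \(B\) has rank \(S\), its Kronecker powers are injective.
So the distributions of the entire latent paths agree under \(\sigma\), and we may
take \(t_*=2\).

Under (W\(_\tau\)), take \(t\in\{\tau+1,\tau+2\}\) and condition on \(\alpha^t\).
Use the variables \((Y^1,\ldots,Y^{t-1})\), \(Y^t\), and
\((Y^{t+1},\ldots,Y^{t+\tau})\). Their matrices are \(\mathcal P^{t-1}U^t\) with
normalized columns, \(B\), and \(\mathcal F_\tau^{t+1}(U^{t+1})^\top\). The first
and third have rank \(S\). Here \(\mathcal P^{\tau+1}\) has rank \(S\) because
summing over its last response gives \(\mathcal P^\tau U^{\tau+1}\).

Kruskal's theorem applies. Since \(B\) has distinct columns, the permutation is
the same for both times and all respondents. The decomposition at time \(\tau+2\)
determines \(\mathcal F_\tau^{\tau+2}\): multiply its second and third factors and
sum over the last response. The decomposition at time \(\tau+1\) determines
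\(\mathcal F_\tau^{\tau+2}(U^{\tau+2})^\top\). Since
\(\mathcal F_\tau^{\tau+2}\) has rank \(S\), we obtain \eqref{eq:sigma} with
\(t_*=\tau+2\).
\end{proof}

\subsection*{B.3 \quad Result (3): Recovering the Attributes}

Write \(\mu=(\mu_1,\ldots,\mu_J)\). By \eqref{eq:meas} and \eqref{eq:sigma},
\(\wt\mu(\sigma v)=\mu(v)\). Monotonicity gives
\[
\mu(0)\leq\mu(\sigma^{-1}0)=\wt\mu(0)\leq\wt\mu(\sigma0)=\mu(0).
\]
Since \(B\) has distinct columns, it follows that \(\sigma0=0\).

\begin{lemma}\label{lem:order}
Under (O), \(\sigma\) is a permutation of the attributes.
\end{lemma}

\begin{proof}
If \(\sigma u\geq\sigma v\), then \(\mu(u)\geq\mu(v)\), so \(u\geq v\). Thus
\(\sigma^{-1}\) preserves order. So does \(\sigma\), which is a power of
\(\sigma^{-1}\). Hence \(\sigma\) permutes the states that cover exactly one other
state. These are the states with one nonzero coordinate, and they form \(K\)
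mutually incomparable chains. Every state is the least upper bound of those below
it. So \(\sigma\) is determined by the way it permutes the \(K\) chains.
\end{proof}

Without (O), we use the following rigidity property of the probit family. Let
\(\wt p_m\) denote the cell probabilities for a fixed pair \((\wt\gamma,\wt R)\).

\begin{lemma}\label{lem:rigid}
Let \(\sigma\) be a permutation of \(A\) that fixes \(0\). Suppose that, for all
\(m\) in a set of positive Lebesgue measure, there is an \(\wt m\) with
\(p_m=\wt p_{\wt m}\circ\sigma\). Then \(\sigma\) is a permutation of the
attributes.
\end{lemma}

\begin{proof}
Necessarily \(\wt m_k=-\Phi^{-1}\big(\sum_{v:(\sigma v)_k=0}p_m(v)\big)\). This
expression is analytic on \(\RR^K\), so the identity extends to every \(m\).

Let \(m_k\to-\infty\) with the other coordinates fixed. The limit of \(p_m\) has
support \(\{v:v_k=0\}\). Along a subsequence, \(\wt m\) converges in
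\([-\infty,\infty]^K\). The support of the limit of \(\wt p_{\wt m}\) is obtained
by fixing some coordinates at \(0\) or \(L-1\). This support has \(L^{K-1}\)
elements and contains \(0\), so it is \(\{v:v_i=0\}\) for some \(i\). After
permuting the attributes, we may therefore assume that \(\sigma\) preserves each
set \(\{v:v_k=0\}\).

The probabilities of these sets give \(\wt m=m\). The probabilities of their
pairwise intersections then give \(\wt R=R\). Thus the \(\gamma\)-cell of \(v\)
and the \(\wt\gamma\)-cell of \(\sigma v\) have the same \(N_K(m,R)\) probability
for every \(m\). By completeness of the normal location family, the two cells
coincide up to a null set. So the two grids are the same, and \(\sigma\) is the
identity.
\end{proof}

\begin{lemma}\label{lem:genericlabel}
There is a null subset of \(\Theta_s\) outside which the second equality in
\eqref{eq:sigma}, together with \(\sigma0=0\), forces \(\sigma\) to be a
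permutation of the attributes.
\end{lemma}

\begin{proof}
Fix \(t_*\), and fix a permutation \(\sigma\) with \(\sigma0=0\) that is not a
permutation of the attributes. The rows of \(U_1^{t_*}\) for the states \(0\) and
\((1,0,\ldots,0)\) are \(p_{m_0}\) and \(p_{m_0+x}\). Here \(x\) is a row of
\(\xi\) on which \(m_0\) does not depend.

Let \(\mathcal N\) be the set of \(\theta_s\) for which both rows have the form
\(\wt p_{\wt m}\circ\sigma\), with a common \((\wt\gamma,\wt R)\). It is the
projection of a countable union of compact sets, so it is measurable. Fix all
coordinates of \(\theta_s\) except \(x\). The first row determines
\((\wt\gamma,\wt R)\), if such a pair exists. By Lemma~\ref{lem:rigid}, the second
row then confines \(x\) to a null set. Fubini's theorem shows that \(\mathcal N\)
is null. Take the union over the finitely many choices of \(t_*\) and \(\sigma\).
\end{proof}

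\subsection*{B.4 \quad Completing the Proof of Theorem~\ref{thm:any}}

Lemmas \ref{lem:growth}--\ref{lem:kruskal} give \eqref{eq:sigma} in part (a), and
outside the permitted null sets in parts (b) and (c). We apply
Lemma~\ref{lem:order} in part (a), and Lemma~\ref{lem:genericlabel} in parts (b)
and (c). After permuting the attributes of \(\wt\theta\), we may take \(\sigma\)
to be the identity. Then \(\wt\theta_m=\theta_m\), \(\wt\gamma=\gamma\),
\(\wt R=R\), and
\begin{equation}\label{eq:means}
X_n^{t_*}\wt\lambda+\dtr(v)\wt\xi=X_n^{t_*}\lambda+\dtr(v)\xi
\qquad\text{for all }n\text{ and }v .
\end{equation}

Under (T1) or (T2), the initial distributions also agree. Hence
\(X^1\wt\lambda=X^1\lambda\), so \(\wt\lambda=\lambda\), and \eqref{eq:means}
gives \(\wt\xi=\xi\).

Under (W\(_\tau\)), we use that \(X^{t_*}\) has full column rank and contains the
intercept. By \eqref{eq:means}, \((\wt\lambda,\wt\xi)\) can differ from
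\((\lambda,\xi)\) only by adding a vector \(z\) to the intercept row of
\(\lambda\) and subtracting it from that of \(\xi\). All transition matrices
therefore agree, and so do the matrices \(\mathcal F_\tau^1\). These have rank
\(S\), so the initial distributions agree. Hence \(z=0\), and
\(\wt\theta=\theta\). \qed

\end{document}
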